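\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{Minimal planar domains in $\HH\times\R$ from slit planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Mart\'\i n and Rodr\'\i guez
  that every non-simply connected planar domain embeds properly in
  $\HH\times\R$ as a parabolic minimal bigraph. The whole surface is
  obtained from one solution of the sinh-Gordon equation on a union of
  slit planes.
\end{abstract}

\section{Introduction}

A standard way to produce minimal bigraphs in $\HH\times\R$ is to
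solve a Jenkins-Serrin problem, pass to the conjugate surface of
Daniel~\cite{da} and Hauswirth, Sa Earp and Toubiana~\cite{hst}, and
reflect. Pyo~\cite{pyo} and Morabito and Rodr\'\i guez~\cite{moro}
used it to embed the sphere with $k\geq2$ punctures, and Rodr\'\i
guez~\cite{r} obtained examples with countably many ends. Mart\'\i n
and Rodr\'\i guez~\cite{mr} then reached every non-simply connected
planar domain. They add ideal vertices to a polygon one at a time,
show by a case analysis of divergence lines that each step changes the
graph very little, and study the conjugate of the limit graph with the
help of a Krust-type theorem. Their result is the following.

\begin{quote} {\bf Theorem} \em Every non-simply connected planar
  domain $\Sigma$ admits a proper minimal embedding
  $f:\Sigma\to\HH\times\R$ such that:
  \begin{enumerate}[(1)]
  \item $f(\Sigma)$ is a vertical bigraph, symmetric about
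    $\HH\times\{0\}$.
  \item Each annular end is asymptotic to a vertical plane.
  \item Distinct ends have disjoint limit sets in
    $\partial_\infty(\HH\times\R)$.
  \item The conformal type of $f(\Sigma)$ is parabolic.
  \end{enumerate}
\end{quote}

A conjecture of Ros, recorded in~\cite{mr}, asks for a proper minimal
embedding of every open orientable surface. Coskunuzer~\cite{co}
proved it using area-minimizing surfaces, but his theorem does not
provide properties (1)--(4).

In this paper we prove the theorem above without Jenkins-Serrin
graphs, conjugation or the examples of finite topology. There are
three steps. First, we glue copies of $\mathbb{C}$ along vertical
slits into a parabolic surface diffeomorphic to $\Sigma$. Its
coordinate $y=\operatorname{Im}z$ will be the height function. Second,
we solve the sinh-Gordon equation on this surface, with two explicit
barriers, and obtain a minimal immersion $f=(\varphi,y)$. Third, we
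attach a hyperbolic half-plane, with slightly curved edge, to each
boundary curve of $\{0\leq y\leq t\}$. The result is a complete
hyperbolic surface, so it is $\HH$ itself (Lemma~\ref{lem:main}). This
shows at once that $f$ is a proper embedding and a bigraph, and it
also controls the ends.

The tools in the second step are well known. The description of
minimal surfaces in $\HH\times\R$ by the sinh-Gordon equation is used
in~\cite{hr,hst,hnst}. Prescribing the Hopf differential of a harmonic
map to $\HH$ and solving by barriers goes back to Wan~\cite{wan}.
Exponential decay away from the zeros of that differential, which
makes the images of horizontal lines almost geodesic, is a tool of
Minsky~\cite{mi} and of Han, Tam, Treibergs and Wan~\cite{httw}.
Vertical planes joined by distant necks appear in the gluing
construction of Mart\'\i n, Mazzeo and Rodr\'\i guez~\cite{mmr}.
Recently Li, Liu and Xu~\cite{llx} constructed harmonic maps to $\HH$
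from finitely punctured surfaces with an antiholomorphic involution,
including the projections of horizontal catenoids. What we add is the
slit model with a sign-changing solution, and the completion argument
of the third step. The proof quotes only the classification of
surfaces and textbook facts on elliptic equations, parabolicity and
hyperbolic geometry.

\section{Preliminaries}

We use the hyperboloid model $\HH\subset\R^{2,1}$, and write
$\overline{\HH}=\HH\cup\partial_\infty\HH$. Recall that two geodesic
rays with the same ideal endpoint come arbitrarily close to each
other. Recall also the Morse lemma: a bi-Lipschitz image of $\R$ in
$\HH$ lies within bounded distance of a geodesic~\cite[III.H]{bh}.

\begin{definition}
  Let $E$ be an end of a properly embedded surface in $\HH\times\R$.
  Its {\bf limit set} $L(E)$ is the intersection of the closures, in
  $\overline{\HH}\times[-\infty,+\infty]$, of the subdomains
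  representing $E$. We say that $E$ is {\bf asymptotic to the vertical
    plane} $\gamma\times\R$, where $\gamma$ is a geodesic, if some
  representative of $E$ is a normal graph over the complement of a
  compact subset of $\gamma\times\R$, and the graph function and its
  gradient tend to zero at infinity.
\end{definition}

\subsection{A flat model for a planar domain}\label{sec:model}

By the theorem of Ker\'ekj\'art\'o and Richards~\cite{ri}, two open
surfaces of genus zero with homeomorphic spaces of ends are
homeomorphic, and hence diffeomorphic. The space of ends is compact,
metrizable and totally disconnected.

Let $\Sigma$ be a non-simply connected planar domain, let $K$ be its
space of ends, and let $N\in\{2,3,\ldots,\infty\}$ be the number of
ends. We regard $K$ as a subset of the Cantor set
$\{0,1\}^{\mathbb{N}}$ and subdivide it one piece at a time, in the
spirit of the simple exhaustions of~\cite{fmm}. At the start, $K$ is
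the only piece and has label $0$. At step $n$, for $1\leq n<N$, we
choose a piece of largest diameter and call its label $j(n)$. We split
it in two according to the first digit that is not constant on it. One
half keeps the label $j(n)$ and the other receives the label $n$. The
pieces are nonempty, open and closed, and their diameters tend to zero
(if $N$ is finite, they end up as points). Thus $K$ is the inverse
limit of these partitions.

Let $a\geq3$ be a constant, to be fixed in Section~\ref{sec:main}, and
put
\[
  b_1=4a,\qquad b_{n+1}=4e^{n^2}b_n,\qquad
  I_n=\{b_n+iy\ |\ -a\leq y\leq a\}\subset\mathbb{C}.
\]
Take copies $\Pi_n$ of $\mathbb{C}$, for $0\leq n<N$, called
\emph{sheets}. For each $1\leq n<N$, cut $\Pi_n$ and $\Pi_{j(n)}$
along $I_n$, and glue the left bank of each cut to the right bank of
the other. We obtain a connected Riemann surface $M$ with a
holomorphic function $z=x+iy$. This function has simple branch points
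at the tips of the slits, which form a set $Z\subset\{y=\pm a\}$.
Complex conjugation on the sheets defines an involution $\sigma$ of
$M$. We write $M^+=\{y>0\}$, and we let $\rho$ be the distance to $Z$
in the flat metric $|dz|^2$. The symbols $\nabla$ and $\Delta$ refer
to this metric.

For $n\geq1$, let $M_n$ be the union of the disks $\{|z|\leq2b_n\}$ of
the sheets $\Pi_i$ with $i\leq n$. These sets form a smooth,
$\sigma$-invariant, compact exhaustion of $M$. No slit meets the
annulus $\{2b_n\leq|z|\leq b_{n+1}/2\}$.

\begin{lemma}\label{lem:model}
  The surface $M$ has the following properties.
  \begin{enumerate}
  \item It is diffeomorphic to $\Sigma$. Each annular end is the end
    of a sheet with finitely many slits.
  \item A connected subset on which $z$ is bounded is relatively
    compact. In particular, the flat metric is complete.
  \item Each component of $\{|y|<a\}$ is mapped by $z$ isometrically
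    onto the strip $\R\times(-a,a)$, and $M^+$ is connected and simply
    connected.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each gluing is a connected sum with a new plane, so $M_n$ is a
  sphere with one hole for each sheet $\Pi_i$, $i\leq n$. Give the
  label $i$ to the component of $M-M_n$ bounded by the circle in
  $\Pi_i$. For $n<N$, the passage from $M_{n-1}$ to $M_n$ splits the
  component labeled $j(n)$ into those labeled $j(n)$ and $n$, and
  splits no other. Hence the space of ends of $M$ is the same inverse
  limit as $K$, and $M$ is diffeomorphic to $\Sigma$. An annular end
  is isolated, so it is eventually a piece by itself, and that piece
  is never split again. This proves item~1.

  A connected set on which $|x|\leq R$ can change sheets only through
  the finitely many slits with $b_n\leq R$. This gives item~2. It
  follows that $z$ is a covering map from $\{|y|<a\}$ onto the strip,
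  so it is bijective on each component. Finally, $M^+$ deformation
  retracts along vertical segments onto $\{y=a\}$. This set is a tree:
  it consists of one line for each sheet, and the line of $\Pi_n$
  meets the earlier lines at exactly one point.
\end{proof}

\subsection{A decay estimate}

\begin{lemma}\label{lem:decay}
  Suppose that $\Delta u=Vu$ on a closed Euclidean disk of radius
  $d\geq2$ centered at $0$, where $1\leq V\leq m$ and $|u|\leq m$.
  Then $|u(0)|+|\nabla u(0)|\leq Ce^{-d/2}$, with $C$ depending only
  on $m$.
\end{lemma}

\begin{proof}
  The function $w=m(\cosh x+\cosh y)/\cosh(d/2)$ satisfies $\Delta
  w=w\leq Vw$, and $w\geq m$ on the boundary circle. By the maximum
  principle, $|u|\leq w$. So $u$ and $\Delta u$ are $O(e^{-d/2})$ on
  the unit disk, and the interior gradient estimate~\cite[Theorem
  3.9]{gt} finishes the proof.
\end{proof}

\subsection{The sinh-Gordon equation}\label{sec:frames}

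Given a function $\omega(x,y)$, consider the linear system
\begin{equation}\label{eq:frame}
  \begin{aligned}
    \varphi_x&=\cosh\omega\;e_1, &
    \varphi_y&=\sinh\omega\;e_2,\\
    (e_1)_x&=\cosh\omega\;\varphi-\omega_y\,e_2,\qquad &
    (e_1)_y&=\omega_x\,e_2,\\
    (e_2)_x&=\omega_y\,e_1, &
    (e_2)_y&=\sinh\omega\;\varphi-\omega_x\,e_1,
  \end{aligned}
\end{equation}
for a point $\varphi\in\HH$ and an orthonormal basis $e_1,e_2$ of
$T_\varphi\HH$. Cross-differentiation shows that its only
compatibility condition is
\begin{equation}\label{eq:sg}
  \Delta\omega=\sinh\omega\cosh\omega.
\end{equation}
So, if \eqref{eq:sg} holds on a simply connected domain, then
\eqref{eq:frame} has a unique solution with a given frame at one
point, whatever the sign of $\omega$. For every solution we have
\begin{equation}\label{eq:harm}
  \langle d\varphi,d\varphi\rangle=g:=\cosh^2\omega\,dx^2+\sinh^2\omega\,dy^2,
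  \qquad \Delta\varphi=\cosh(2\omega)\,\varphi .
\end{equation}
The second identity says that $\Delta\varphi$ is normal to the
hyperboloid, that is, $\varphi$ is harmonic. The first gives
$g+dy^2=\cosh^2\omega\,|dz|^2$. Therefore $(\varphi,y)$ is a conformal
minimal immersion into $\HH\times\R$.

Conversely, where $\omega>0$ the metric $g$ has curvature
$-\Delta\omega/(\sinh\omega\cosh\omega)$, which is $-1$ when
\eqref{eq:sg} holds. Any local isometry $\varphi$ from $g$ to $\HH$
then solves \eqref{eq:frame}, with $e_1,e_2$ defined by the first row.
Indeed, the other two rows are the Gauss formulas in orthogonal
coordinates.

\section{Main Theorem}\label{sec:main}

We begin by solving \eqref{eq:sg} on the surface $M$ of
Subsection~\ref{sec:model}.

\begin{lemma}\label{lem:omega}
  Equation \eqref{eq:sg} has a solution $\omega$ on $M-Z$ such that:
  \begin{enumerate}
  \item $\omega\circ\sigma=-\omega$, $\omega>0$ on $M^+-Z$, and
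    $\omega_y>0$ on $\{y=0\}$.
  \item $\cosh^2\omega\,|dz|^2$ extends to a smooth Riemannian metric
    on $M$.
  \item $|\omega|+|\nabla\omega|\leq Ce^{-\rho/2}$ on $\{\rho\geq3\}$,
    with $C$ independent of $a$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The set $\{\rho\leq1\}$ is a disjoint union of disks, one about each
  $p\in Z$, and it misses $\{y=0\}$. Each disk has a coordinate
  $\zeta$ with $z-z(p)=\zeta^2$, so that $\rho=|\zeta|^2$. Fix a
  smooth function $\chi\geq0$ equal to $1$ on $[0,\frac12]$ and to $0$
  on $[1,\infty)$, and set
  \[
    \omega_0=\operatorname{sign}(y)\,\chi(\rho)\,
    \bigl(\rho-\tfrac12\log\rho\bigr).
  \]
  For $\omega=\omega_0+v$, equation \eqref{eq:sg} reads
  \begin{equation}\label{eq:v}
    \Delta v=\tfrac12\sinh(2\omega_0+2v)-\Delta\omega_0 .
  \end{equation}
  On $M^+\cap\{\rho<\frac12\}$ we have $\Delta\omega_0=1/\rho$, and
  multiplying by $|dz/d\zeta|^2=4\rho$ turns \eqref{eq:v} into
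  \[
    4v_{\zeta\bar\zeta}=e^{2\rho+2v}-\rho^2e^{-2\rho-2v}-4 .
  \]
  Near the lower branch points, $-v$ satisfies the same equation.
  Hence, in terms of a smooth conformal metric on $M$, \eqref{eq:v} is
  a semilinear equation whose right-hand side is smooth on $M\times\R$
  and increasing in $v$. On $\{\rho\geq\frac12\}$, both $\omega_0$ and
  $\Delta\omega_0$ are bounded independently of $a$. So there is a
  constant $C_0$, independent of $a$, such that the right-hand side is
  everywhere positive for $v=C_0$ and everywhere negative for
  $v=-C_0$.

  On a compact surface with smooth boundary, such an equation has a
  unique smooth solution with zero boundary values~\cite[Chapter 14,
  \S1]{ta}. Let $v_n$ be this solution on $M_n$. The maximum principle
  gives $|v_n|\leq C_0$, and uniqueness gives $v_n\circ\sigma=-v_n$.
  Moreover $\omega_0+v_n\geq0$ on $M_n\cap M^+$. Indeed, this function
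  is nonnegative on the boundary and tends to $+\infty$ at $Z$, and
  \eqref{eq:sg} forbids a negative interior minimum. By interior
  estimates, a subsequence of $\{v_n\}$ converges smoothly on compact
  sets to a solution $v$ on $M$. Put $\omega=\omega_0+v$.

  We have $\Delta\omega=V\omega$ with
  $V=\sinh(2\omega)/(2\omega)\geq1$. The strong maximum principle and
  Hopf's boundary lemma give item~1. Item~2 follows from the symmetry
  and from the formula
  \[
    \cosh^2\omega\,|dz|^2=\bigl(e^{\rho+v}+\rho
    e^{-\rho-v}\bigr)^2|d\zeta|^2,
  \]
  valid near the upper branch points. For item~3, note that
  $|\omega|\leq C_0$ on $\{\rho\geq1\}$, and apply
  Lemma~\ref{lem:decay} on the Euclidean disk of radius $\rho(q)-1$
  about the given point $q$.
\end{proof}

Since $\rho\geq\bigl||y|-a\bigr|$, item~3 allows us to fix $a$ so
large that
\begin{equation}\label{eq:half}
  |\omega_y|\leq\tfrac12\qquad\text{on }\{y=0\}\cup\{y\geq2a\}.
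\end{equation}

\begin{lemma}\label{lem:imm}
  There is a conformal minimal immersion
  $f=(\varphi,y):M\to\HH\times\R$ such that
  $\varphi\circ\sigma=\varphi$, the map $\varphi$ is a local
  diffeomorphism on $M^+$, and \eqref{eq:frame} holds on $M-Z$ for a
  suitable frame $e_1,e_2$.
\end{lemma}

\begin{proof}
  The tensor $g=\cosh^2\omega\,|dz|^2-dy^2$ is smooth on $M$. It is
  positive definite on $M^+-Z$ because $\omega>0$, and at the points
  of $Z$ because $dy$ vanishes there. Its curvature on $M^+$ is $-1$
  (at $Z$, by continuity). As $M^+$ is simply connected, there is a
  local isometry $\varphi:(M^+,g)\to\HH$, and it solves
  \eqref{eq:frame} on $M^+-Z$.

  This solution extends uniquely from the upper half of each strip in
  $\{|y|<a\}$ to the whole strip. Since $\omega$ is odd in $y$, the
  substitution $y\mapsto-y$ preserves \eqref{eq:frame}. By uniqueness,
  the extended solution is even in $y$. Hence we can extend
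  $\varphi,e_1,e_2$ smoothly to the lower half of the surface by
  requiring them to be $\sigma$-invariant. By
  Subsection~\ref{sec:frames} and Lemma~\ref{lem:omega}, $f$ is a
  conformal minimal immersion, with induced metric
  $\cosh^2\omega\,|dz|^2$.
\end{proof}

We come to the main step. For $t\geq2a$, the set
$U_t=\{0\leq y\leq t\}$ is a connected surface bounded by complete
horizontal lines. Attach a closed Euclidean half-plane $\{y\leq0\}$ to
each boundary line at height $0$, and a half-plane $\{y\geq t\}$ to
each boundary line at height $t$, matching the coordinate $x$. Call
the resulting surface $W_t$, and let $\pi:W_t\to U_t$ be the
retraction along the vertical lines of the half-planes. Define
$\Phi:W_t\to\HH$ by $\Phi=\varphi$ on $U_t$, and by
\[
  \Phi(x,h+s)=\cosh s\;\varphi(x,h)+\sinh s\;e_2(x,h)
\]
on a half-plane attached at height $h\in\{0,t\}$. Thus the vertical
half-lines go to unit speed geodesic rays, normal to the curves
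$\varphi(\partial U_t)$.

\begin{lemma}\label{lem:main}
  The map $\Phi:W_t\to\HH$ is a homeomorphism, and $x\circ\Phi^{-1}$
  is a $2$-Lipschitz function on $\HH$.
\end{lemma}

\begin{proof}
  On an attached half-plane, \eqref{eq:frame} gives
  \[
    \Phi_x=(\cosh s\,\cosh\omega+\sinh s\;\omega_y)\,e_1,
  \]
  where $\omega$, $\omega_y$ and $e_1$ are evaluated at $(x,h)$. By
  \eqref{eq:half}, the coefficient of $e_1$ is at least $\frac12$, and
  $\Phi_y$ is a unit vector orthogonal to $e_1$. Together with
  \eqref{eq:harm}, this shows that off $\partial U_t$ the map $\Phi$
  is a local diffeomorphism satisfying
  \begin{equation}\label{eq:lip}
    \langle d\Phi,d\Phi\rangle\geq\tfrac14\,dx^2 .
  \end{equation}

  Consider now a line of $\partial U_t$. If it has height $0$, use
  $y^2/2$ instead of $y$ as a coordinate on the side of $U_t$, and
  note that $\varphi_y/y\to\omega_ye_2$ as $y\to0$, with $\omega_y>0$.
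  Then, at either height, $\Phi$ is $C^1$ up to the line from each
  side. From both sides, the derivative along the line is
  $\cosh\omega\;e_1$ and the derivative across it is a positive
  multiple of $e_2$. So small half-disks on the two sides are mapped
  diffeomorphically to opposite sides of the curve $\varphi(\cdot,h)$.
  Therefore $\Phi$ is a local homeomorphism on all of $W_t$.

  Give $W_t$ the hyperbolic structure for which $\Phi$ is a local
  isometry. The function $x$ is continuous and piecewise $C^1$, so it
  is $2$-Lipschitz by \eqref{eq:lip}. Let $B$ be a metric ball of
  $W_t$. Then $\pi(B)$ is a connected subset of $U_t$ on which $x$ is
  bounded, so it is relatively compact by Lemma~\ref{lem:model}. Also,
  \[
    |y(p)-y(\pi(p))|=\dist\bigl(\Phi(p),\Phi(\pi(p))\bigr)
  \]
  is bounded for $p\in B$. Hence $B$ is relatively compact, and $W_t$
  is complete. A local isometry from a complete connected surface to
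  $\HH$ is a covering map, and thus an isometry.
\end{proof}

By Lemma~\ref{lem:model} we may identify $\Sigma$ with $M$. So the
following statement is the theorem of the introduction.

\begin{theorem}\label{th:main}
  The map $f=(\varphi,y):M\to\HH\times\R$ is a proper minimal
  embedding with properties (1)--(4).
\end{theorem}

\begin{proof}
  Since $U_t$ is closed in $W_t$, Lemma~\ref{lem:main} shows that
  $\varphi$ is injective and proper on $U_t$, for every $t\geq2a$. So
  $\varphi$ is injective on $\{y\geq0\}$. Using
  $\varphi\circ\sigma=\varphi$, we deduce that the immersion $f$ is
  injective and proper. Its image is the union of the graphs of the
  two functions $\pm\,y\circ(\varphi|_{\{y\geq0\}})^{-1}$. This
  proves~(1). The other properties are the content of three claims.

  \begin{claim}
    Each annular end is asymptotic to a vertical plane.
  \end{claim}

  By Lemma~\ref{lem:model}, the end is represented by a region
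  $E=\{\max(|x|,|y|)\geq R\}$ in a sheet, where $R\geq2a$ and the
  slits of that sheet are at distance at least $3$ from $E$. On $E$ we
  have $\rho\geq|z|-2R$, and so $\omega=O(e^{-|z|/2})$.

  The curve $c(x)=\varphi(x,R)$ has bounded speed, and
  Lemma~\ref{lem:main} with $t=R$ gives
  $\dist(c(x),c(x'))\geq\frac12|x-x'|$. By the Morse lemma, $c$ lies
  within bounded distance of a geodesic $\gamma$. Every point of
  $E\cap\{y\geq0\}$ is joined to the line $\{y=R\}$ by a vertical
  segment in $E$. The length $\int|\sinh\omega|\,dy$ of its image
  under $\varphi$ is uniformly bounded. By symmetry, all of
  $\varphi(E)$ lies within bounded distance of $\gamma$.

  Write $\varphi|_E=(\tau,\delta)$ in Fermi coordinates about
  $\gamma$, in which the metric of $\HH$ is
  $\cosh^2\delta\,d\tau^2+d\delta^2$. The bounded function
  $u=\sinh\delta$ equals $\langle\varphi,\nu\rangle$, where
  $\nu\in\R^{2,1}$ is a unit normal to the plane containing $\gamma$.
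  So $\Delta u=\cosh(2\omega)u$ by \eqref{eq:harm}.
  Lemma~\ref{lem:decay}, applied on disks of radius $|z|-2R$, shows
  that $\delta$ and $\nabla\delta$ are $O(e^{-|z|/2})$. By
  \eqref{eq:harm},
  \[
    \cosh^2\delta\;\tau_x^2+\delta_x^2=\cosh^2\omega,\qquad
    |\tau_y|\leq|\sinh\omega| .
  \]
  After choosing the orientation of $\gamma$, we get
  $\nabla(\tau-x)=O(e^{-|z|/2})$. Hence $\tau-x$ has a limit at
  infinity, which we may take to be $0$. Cutting off $\tau-x$ far
  away, we obtain a function $\theta$ on $\R^2$ with
  $|\nabla\theta|\leq\frac12$ and $\theta=\tau-x$ near infinity. So
  $(x,y)\mapsto(\tau,y)$ agrees near infinity with the bi-Lipschitz
  diffeomorphism $(x,y)\mapsto(x+\theta,y)$ of the plane. Therefore
  the end is the normal graph of $\delta$ over the complement of a
  compact subset of $\gamma\times\R$, and the claim follows.

  \begin{claim}
    Distinct ends $E_1,E_2$ have disjoint limit sets.
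  \end{claim}

  Choose $n$ so that $E_1$ and $E_2$ belong to different components of
  $M-M_n$, and let $i$ be the label of the first one. Let $D_1,D_2$ be
  the components of $M-M_{n+1}$ representing $E_1,E_2$; they are
  $\sigma$-invariant. For $R\in\{3b_n,4b_n\}$, the circle
  $c_R=\{|z|=R\}$ of $\Pi_i$ separates $D_1$ from $D_2$. For $t>4b_n$,
  put
  \[
    \Gamma_R=\Phi\bigl(\pi^{-1}(c_R\cap U_t)\bigr).
  \]
  This curve does not depend on $t$. It consists of the compact arc
  $\varphi(c_R)$ and two geodesic rays, on which $x\circ\Phi^{-1}$
  equals $R$ and $-R$, respectively.

  The curves $\Gamma_{3b_n}$ and $\Gamma_{4b_n}$ are disjoint because
  $\Phi$ is injective. Their four rays are at positive distance from
  one another, because the Lipschitz function $x\circ\Phi^{-1}$ takes
  four different constant values on them. So the rays have different
  ideal endpoints, and the closures of the two curves in
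  $\overline{\HH}$ are disjoint.

  On the other hand, every path in $\HH$ from $\varphi(D_1)$ to
  $\varphi(D_2)$ meets both curves. Indeed, for $t$ large, the map
  $\pi\circ\Phi^{-1}$ sends it to a path in $M$ from $D_1$ to $D_2$,
  which must meet $c_R$. Suppose that $\xi\in\overline{\HH}$ lies in
  the closures of both $\varphi(D_1)$ and $\varphi(D_2)$. Then there
  are geodesic segments joining these two sets and shrinking to $\xi$
  (they are straight in the Klein model). So $\xi$ lies in the
  closures of both curves, a contradiction. As
  $L(E_k)\subset\overline{\varphi(D_k)}\times[-\infty,+\infty]$ for
  $k=1,2$, the claim is proved.

  \begin{claim}
    The surface $f(M)$ is parabolic.
  \end{claim}

  An open Riemann surface is parabolic if it carries compactly
  supported Lipschitz functions that equal $1$ on a fixed disk and
  whose Dirichlet integrals tend to zero~\cite[Theorem 5.1]{gr}. Let
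  $\psi_n$ equal $1$ on $M_n$, decrease to $0$ linearly in $\log|z|$
  across the annuli $\{2b_n\leq|z|\leq b_{n+1}/2\}$ of the sheets
  $\Pi_i$ with $i\leq n$, and vanish elsewhere. Then
  \[
    \int_M|\nabla\psi_n|^2\leq\frac{2\pi(n+1)}{\log(b_{n+1}/(4b_n))}
    =\frac{2\pi(n+1)}{n^2}\longrightarrow0 .
  \]
  So $M$ is parabolic. Since $f$ is conformal, this proves the claim
  and the theorem.
\end{proof}

\end{document}
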